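\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools}
\usepackage[hmargin=20mm,vmargin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\GL{\mathrm{GL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\M{\mathrm{M}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fm{\mathfrak{m}}

\title{Trivial subquotients of symmetric power representations over $\Z/p^n\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

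\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $c$ be the least integer with $n \le 1+p+\dots+p^{c-1}$.
Assuming that $n \ge 12$ or $k \ge 6n^2p^3$, we show that the trivial representation of $\GL_2(\Z/p^n\Z)$ on $\Z/p^n\Z$ is a subquotient of a twist of the $k$th symmetric power if and only if $k$ is even and $p^{n-c}$ divides $k(k+2)$.
For the group scheme $\GL_2$, we show that exactly $2^n-1$ symmetric powers are needed to realize any other one as a subquotient, and that $2^n-1$ induced modules suffice for every split reductive group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}

The symmetric powers of the standard representation of $\GL_2$ are irreducible in characteristic zero.
Modulo a prime $p$ they share composition factors, in a way that is well understood (see e.g.~\cite{glover}).
Over $R = \Z/p^n\Z$, one can ask for a much stronger relation: that one of them, as a \emph{free} $R$-module, be a subquotient of others.
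Composition factors do not detect this when $n>1$.

Motivated by $p$-adic Siegel modular forms, Ichino and Prasanna \cite{ip1} asked whether the trivial representation $R$ of $\GL_2(R)$ is a subquotient of a twist of $R[x,y]_k$ for some $k \ge 1$.
They regarded this as unlikely for $n>1$, and proved instead that for odd $p$ it is a subquotient of
\begin{equation}
\label{eq:ip}
 \bigoplus_{r=1}^{2^n-1} R[x,y]_{2k_r} \otimes {\det}^{-k_r}.
\end{equation}
Here $0 = k_0 < k_1 < \cdots$ are the non-negative integers having only the digits $0$ and $p-1$ in base $p$, so that the largest degree is $2p^n-2$.
For $n=2$, they also expected every summand to be necessary.
The supercongruence behind their theorem was given a $q$-analogue and a simpler proof by Gonzalez \cite{gonzalez}.
Using this, they recently extended the theorem to all primes and to the group schemes $\GL_d$, again with $2^n-1$ summands \cite{ip2}.

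These are existence theorems, and our aim is to find their optimal form.
The answers for the finite group and for the group scheme turn out to be quite different.
Put
\[
 \sigma_c = 1+p+\dots+p^{c-1}, \qquad c(n) = \min \{ c \ge 1 \, | \, n \le \sigma_c \}.
\]
For the finite group, we replace \eqref{eq:ip} by a single summand and determine which degrees work (see Theorem \ref{t:main}).

\begin{thm*}
Let $p$ be odd, and suppose that $n \ge 12$ or $k \ge 6n^2p^3$.
Then the trivial representation $R$ of $\GL_2(R)$ is a subquotient of a twist of $R[x,y]_k$ by a power of the determinant if and only if
\[
 \text{$k$ is even and} \quad k(k+2) \equiv 0 \mod p^{n-c(n)}.
\]
In particular, for $n \ge 12$, the least such $k \ge 1$ is $2p^{n-c(n)}-2$.
\end{thm*}

This least degree is smaller than $2p^n/((p-1)n)$.
The condition is necessary for all $n$ and $k$.
For $n \le 11$, we do not decide which of the finitely many $k < 6n^2p^3$ satisfying it actually occur.
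Some of them do not: for $n \le 2$ the condition holds for $k=2$, but $\F_p[x,y]_2$ is irreducible.

\begin{rem}
The difficulty lies in the exact exponent, since the existence of one suitable degree is elementary.
The power $(x^py-xy^p)^{p^{n-1}}$ of the Dickson invariant, studied by Deng \cite{deng}, spans a stable line.
One can even use a summand of \eqref{eq:ip} for every $n$.
Indeed, the polynomial
\[
 (x^{2p-2} - x^{p-1}y^{p-1} + y^{2p-2})^{p^{n-1}}
\]
takes the value $1$ on each primitive vector of $R^2$, so evaluation at $(1,0)$ maps the subrepresentation that it generates onto the trivial one.
\end{rem}

For the group scheme, on the other hand, the expectations in \cite{ip1} are correct (see Theorems \ref{t:upper} and \ref{t:lower}).

\begin{thm*}
Let $p$ be any prime, and let $n \ge 1$ and $l \ge 0$.
The least number of twisted symmetric powers of degrees different from $l$ whose direct sum has $R[x,y]_l$ as a subquotient, as a representation of the group scheme $\GL_2$ over $R$, is $2^n-1$.
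For $l=0$, any such family with degrees at most $2p^n-2$ contains all the degrees in \eqref{eq:ip}.
\end{thm*}

We prove the upper bound $2^n-1$ for every split reductive group other than a torus and for every highest weight.
The modules that we use for this have larger weights than the harmonic lattices of \cite{ip2}.

\subsection{Sketch of the proof}

In Section \ref{s:main}, we reduce the first theorem to a question about the group ring of the principal congruence subgroup $K$: does the annihilator of a symmetric power lie in the augmentation ideal?

The factor $k(k+2)$ is the eigenvalue of the Casimir element.
This element does not belong to the group ring, and by a theorem of Ardakov and Wadsley \cite{aw} on the faithfulness of Verma modules, one can only hope to approximate it.
In Section \ref{s:necessary}, we replace it by Cayley's operator $\Omega$, which has constant coefficients, and approximate $p^c \Omega$ by a component of the determinant of a matrix of Witt vectors.
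The approximation is valid modulo $p^{\sigma_c}$, which gives the necessity.

In Section \ref{s:sufficient}, we show that nothing better is possible.
For this we write the constant function $1$ on $K$ as a sum of matrix coefficients.
The problem becomes that of approximating $x \bar{x}$ on the unramified quadratic extension of $\Z_p$ by $h_1(x)+h_2(\bar{x})$, where $h_1,h_2$ are polynomials with small denominators.
The denominators that we obtain match the bound of Section \ref{s:necessary} exactly.

Section \ref{s:scheme}, which is independent of Sections \ref{s:necessary} and \ref{s:sufficient}, treats group schemes.

\subsection*{Notation}

Throughout, $R = \Z/p^n\Z$, and $p$ is odd except in Section \ref{s:scheme}.
We write $v_p$ for the $p$-adic valuation and $(x)_j = x(x-1) \cdots (x-j+1)$.
For a $p$-adically complete ring $B$, we write $B \langle x,y,\dots \rangle$ for the $p$-adic completion of $B[x,y,\dots]$.

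\section{Representations of the finite group}
\label{s:main}

In this section, we formulate the criterion and derive it from a statement about annihilators.

\subsection{Symmetric powers}

Let $\GL_2$ act on $S_k = R[x,y]_k$ by $(g \phi)(x,y) = \phi((x,y)g)$, and put $S_{k,m} = S_k \otimes \det^m$.
Since $R$ is self-injective, duality preserves subquotients.
Hence the following theorem applies equally to the divided powers used in \cite{ip1}.

\begin{thm}
\label{t:main}
Let $p$ be odd, $n \ge 1$, and $k \ge 0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the trivial representation $R$ of $\GL_2(R)$ is a subquotient of $S_{k,m}$ for some $m$, then $k$ is even and $p^{n-c(n)}$ divides $k(k+2)$.
\item Suppose that $k$ is even and $p^{n-c(n)}$ divides $k(k+2)$.
If $k \ge 6n^2p^3$ or $n \ge 12$, then the trivial representation $R$ is a subquotient of $S_{k,-k/2}$.
\end{enumerate}
\end{thm}

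\subsection{Restriction to the congruence subgroup}

Let $K$ be the kernel of $\GL_2(R) \to \GL_2(\F_p)$ and $\varepsilon: R[K] \to R$ the augmentation.
For $g = (g_{ij})$, put
\[
 t g = \frac{g_{12} + g_{22} t}{g_{11} + g_{21} t}, \qquad
 J(g,t) = \frac{(g_{11} + g_{21} t)^2}{\det g}.
\]
For $\kappa \in \Z$, let $A_\kappa$ be the module $R[t,t^{-1}]$ on which $K$ acts by
\[
 (g \phi)(t) = J(g,t)^\kappa \phi(tg).
\]
This makes sense because $J(g,t)-1$ and $tg-t$ lie in $pR[t]$.
Let $\fa_\kappa \subset R[K]$ be the annihilator of $A_\kappa$.
If $\kappa \ge 0$, then setting $(x,y) = (1,t)$ identifies $S_{2\kappa,-\kappa}$ with the $K$-submodule of $A_\kappa$ consisting of polynomials of degree at most $2\kappa$.

\begin{lem}
\label{l:ann}
\begin{enumerate}[label=\textup{(\roman*)}]
\item An element $F \in R[K]$ lies in $\fa_\kappa$ if $F t^j = 0$ in $A_\kappa$ for $0 \le j < n$.
For any $F$, these $F t^j$ are polynomials of degree at most $2n-2$.
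\item We have $\varepsilon(\fa_\kappa) = \varepsilon(\fa_{-1-\kappa})$.
\end{enumerate}
\end{lem}

\begin{proof}
By Taylor's formula, $F$ acts as $\sum_{j<n} a_j(t) \frac{1}{j!} \frac{d^j}{dt^j}$ with $a_j \in R[t]$.
The vanishing of $F1, Ft, \dots, Ft^{n-1}$ successively forces $a_0 = \dots = a_{n-1} = 0$.
Also, we have
\begin{equation}
\label{eq:gt}
 g t^j = (\det g)^{-\kappa} (g_{11}+g_{21}t)^{2\kappa-j} (g_{12}+g_{22}t)^j,
\end{equation}
which has degree at most $j+n-1$ since $p \mid g_{21}$.
This proves (i).

Since $d(tg) = J(g,t)^{-1} dt$, the non-degenerate pairing $A_\kappa \times A_{-1-\kappa} \to R$ given by the residue of $\phi \phi' \, dt$ is $K$-invariant.
Hence $g \mapsto g^{-1}$ exchanges $\fa_\kappa$ and $\fa_{-1-\kappa}$, which proves (ii).
\end{proof}

The core of the paper is the following, whose two implications are proved in Sections \ref{s:necessary} and \ref{s:sufficient}.

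\begin{thm}
\label{t:local}
For $\kappa \in \Z$, we have $\varepsilon(\fa_\kappa) = 0$ if and only if $p^{n-c(n)}$ divides $\kappa(\kappa+1)$.
\end{thm}

For $n=1$, both conditions always hold, since $K$ is trivial and $c(1)=1$.

\subsection{Proof of Theorem \ref{t:main}}

First suppose that $R$ is a subquotient of $S_{k,m}$.
Then $z^{k+2m} = 1$ for all $z \in R^\times$.
Hence $k = 2\kappa$ is even, and since $1+pR$ has odd order, we have $\det^m = \det^{-\kappa}$ on $K$.
Thus $\fa_\kappa$ annihilates $S_{k,m}$ and its subquotient $R$.
This means that $\varepsilon(\fa_\kappa) = 0$, and (i) follows from Theorem \ref{t:local}.

Next we prove (ii), which is clear for $k=0$.
If $n \ge 12$, then
\[
 p^{n-c(n)-3} > 3n^2.
\]
Indeed, it suffices to check this for $p=3$, in which case $c(n) = 3$ for $n = 12,13$ and $c(n) \le n/2-3$ for $n \ge 14$.
Hence the divisibility forces $k \ge 2p^{n-c(n)}-2 \ge 6n^2p^3$ when $k>0$.
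In view of Theorem \ref{t:local}, it remains to prove the following.

\begin{lem}
If $k = 2\kappa \ge 6n^2p^3$ and $\varepsilon(\fa_\kappa) = 0$, then $R$ is a subquotient of $S_{k,-\kappa}$.
\end{lem}

\begin{proof}
Put $\Gamma = \PGL_2(\F_p)$ and $N = 3n-2$.
Let $f$ be the least prime with $f \ge \max \{ n,5 \}$, so that $fN \le 6n^2$ by Bertrand's postulate.
Since $(p+1) |\Gamma| < p^5$, there exists $\theta \in \F_{p^f}$ such that $\theta^p \ne \theta \gamma$ for all $\gamma \in \Gamma$.
It defines a closed point of degree $f$ of the affine line.
A non-trivial element of $\Gamma$ fixes only geometric points of degree at most $2$, so the stabilizer of this closed point embeds in $\operatorname{Gal}(\F_{p^f}/\F_p)$.
The image does not contain the Frobenius and $f$ is prime, so the stabilizer is trivial.

Let $\fm \subset R[t]$ run over the maximal ideals corresponding to the points in the orbit.
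Restricting sections of $\cO(k)$ on $\mathbb{P}^1_R$ to infinitesimal neighborhoods, we get a $\GL_2(R)$-equivariant map
\[
 S_{k,-\kappa} \to \bigoplus_{\fm} R[t]/\fm^N.
\]
It is surjective by the Chinese remainder theorem, since $k \ge fN|\Gamma|$.
The target is induced from the summand $M$ attached to $\theta$, regarded as a representation of $R^\times K$ on which $R^\times$ acts trivially.
It suffices to show that the trivial representation $R$ of $K$ is a subquotient of $M$, for then $R[\Gamma]$, and hence $R$, is a subquotient of $S_{k,-\kappa}$.

Let $R'$ be the unramified extension of $R$ of degree $f$ and $t_0 \in R'$ a lift of $\theta$, so that
\[
 M \cong R'[t]/(p,t-t_0)^N
\]
with $K$ acting $R'$-linearly.
Take $\beta_0, \dots, \beta_{n-1}$ from a basis of $R'$ over $R$ and put $v = \sum_{j<n} \beta_j t^j \in M$.
Suppose that $Fv = 0$ for some $F \in R[K]$.
Since $p^n=0$, the polynomial $\sum_j \beta_j F t^j$ is divisible by $(t-t_0)^{2n-1}$.
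By Lemma \ref{l:ann}(i), it vanishes, so that $F t^j = 0$ for all $j<n$ and $F \in \fa_\kappa$.
Hence $Fv \mapsto \varepsilon(F)$ is a well-defined equivariant surjection $R[K]v \to R$.
\end{proof}

\section{Congruences for differential operators}
\label{s:necessary}

In this section, we prove that the divisibility in Theorem \ref{t:local} is necessary.

\subsection{Approximation of Cayley's operator}

For $i,j \in \{1,2\}$, write $\partial_{ij} = \partial/\partial g_{ij}$.
Put
\[
 \cD = \Z_p \langle \partial_{11}, \partial_{12}, \partial_{21}, \partial_{22} \rangle, \qquad
 \Omega = \partial_{11} \partial_{22} - \partial_{12} \partial_{21}, \qquad
 T_{ij} = \exp(p \partial_{ij}) - 1 \in p \partial_{ij} \cD.
\]
Thus $T_{ij}$ is a difference operator with step $p$, and we regard $\Z_p[[T]] = \Z_p[[T_{11},T_{12},T_{21},T_{22}]]$ as a subring of $\cD$.
Since the Artin--Hasse exponential has coefficients in $\Z_p$, there exists $Y_{ij} \in T_{ij} \Z_p[[T_{ij}]]$ such that
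\[
 \sum_{l=0}^\infty p^{-l} Y_{ij}^{p^l} = \log(1+T_{ij}) = p \partial_{ij}.
\]
The $a$th ghost component of the Witt vector $(Y_{ij}, Y_{ij}, \dots)$ is
\[
 \sum_{l=0}^a p^{a-l} Y_{ij}^{p^l} = p^{a+1} \partial_{ij} - r_{ij}^{(a)},
\]
where
\begin{equation}
\label{eq:r}
 r_{ij}^{(a)} = \sum_{l>a} p^{a-l} Y_{ij}^{p^l} \in p^{-1} (p \partial_{ij})^{p^{a+1}} \cD.
\end{equation}
Let $(W_0, W_1, \dots)$ be the determinant of the $2 \times 2$ matrix formed by these Witt vectors.
Then $W_a \in \Z_p[[T]]$ has no constant term, and
\begin{equation}
\label{eq:ghost}
 \sum_{l=0}^a p^l W_l^{p^{a-l}} = \det \bigl( p^{a+1} \partial_{ij} - r_{ij}^{(a)} \bigr).
\end{equation}

\begin{lem}
\label{l:main-term}
For $a \ge 0$, we have $W_a \equiv p^{a+2} \Omega \mod p^{a+3} \cD$.
\end{lem}

\begin{proof}
Since $p^{a+1}-1 \ge a+2$, the right-hand side of \eqref{eq:ghost} is congruent to $p^{2a+2} \Omega$ modulo $p^{2a+3}$ by \eqref{eq:r}.
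For $l<a$, we may assume inductively that $W_l \in p^{l+2} \cD$.
Then the $l$th term on the left-hand side is divisible by $p^{2a+3}$, since
\[
 l + (l+2) p^{a-l} \ge l + (l+2)(1+2(a-l)) \ge 2a+3.
\]
Dividing by $p^a$, we get the lemma.
\end{proof}

Next we restrict $W_a$ to the quadric $\Omega=0$.
Let
\[
 E_a = \sum_{N \ge 1} \sum_{j=0}^N e_{N,j}(t) u^N s^j \in \Z_p[s,t][[u]]
\]
be the image of $W_a$ under the substitution $\partial_{ij} \mapsto u t^{i-1} s^{j-1}$, which kills $\Omega$.
By Lemma \ref{l:main-term}, we have
\begin{equation}
\label{eq:e}
 e_{N,j} \in p^{a+3} \Z_p[t].
\end{equation}

\begin{lem}
\label{l:error}
Both $N! \, e_{N,j}$ and $j \, (N-1)! \, e_{N,j}$ lie in $p^{\sigma_{a+2}} \Z_p[t]$.
\end{lem}

\begin{proof}
Let $\cP$ be the ring of series $\sum_{N \ge 0} P_N u^N/N!$ with $P_N \in \Z_p[s,t]$.
Let $\cJ$ be the module of all $y \in \cP$ such that $P_0 = 0$ and $\partial y/\partial s \in u \cP$.
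It contains $u \Z_p[s,t][[u]]$.
It is also stable under $y \mapsto y^{p^m}/p^m$ for $m \ge 1$.
Indeed, the ideal $P_0=0$ of $\cP$ has divided powers, and the derivative of $y^{p^m}/p^m$ is $y^{p^m-1} \partial y/\partial s$.

We claim that
\begin{equation}
\label{eq:E}
 E_a \in (pu)^{p^{a+1}} \cJ.
\end{equation}
Let $D_a$ be the image of the right-hand side of \eqref{eq:ghost}.
Expanding the determinant and using \eqref{eq:r}, we see that $p^{-a} D_a$ is a combination of
\[
 u (pu)^{p^{a+1}} \quad \text{and} \quad p^{-a-2} (pu)^{2p^{a+1}}
\]
with coefficients in $\Z_p[s,t][[u]]$.
Since $p^{a+1} \ge a+2$, it lies in $(pu)^{p^{a+1}} \cJ$.
Moreover, if $l<a$ and $E_l = (pu)^{p^{l+1}} y$ with $y \in \cJ$, then
\[
 E_l^{p^{a-l}}/p^{a-l} = (pu)^{p^{a+1}} \cdot y^{p^{a-l}}/p^{a-l} \in (pu)^{p^{a+1}} \cJ.
\]
Hence \eqref{eq:E} follows from \eqref{eq:ghost} by induction on $a$.

Finally, we have $(pu)^{p^{a+1}} \in p^{\sigma_{a+2}} \cP$ since $p^{a+1} + v_p(p^{a+1}!) = \sigma_{a+2}$.
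Thus \eqref{eq:E} gives $E_a \in p^{\sigma_{a+2}} \cP$ and $\partial E_a/\partial s \in p^{\sigma_{a+2}} u \cP$, as required.
\end{proof}

\subsection{Proof of the necessity}

Let $n \ge 2$ and $c = c(n) \ge 2$, and suppose that $p^{n-c}$ does not divide $\kappa(\kappa+1)$.
By Lemma \ref{l:ann}(ii), we may assume that $p \nmid \kappa+1$.
Put $v = v_p(\kappa) < n-c$ and $W = W_{c-2}$.

Discarding the monomials in the $T_{ij}$ of degree at least $n$, we may replace $W$ modulo $p^n$ by a finite combination of translations.
Hence there exist $w_g \in R$ for $g \in K$ such that
\[
 \sum_{g \in K} w_g f(g) \equiv (Wf)(1) \mod p^n
\]
for every power series $f$ in the entries of $g-1$ with coefficients in $\Z_p[t]$.
Put
\[
 F = p^{n-c-v-1} \sum_{g \in K} w_g (\det g)^\kappa \, g \in R[K].
\]
We will show that $\varepsilon(F) \ne 0$ and $F \in \fa_\kappa$.

Cayley's identity $\Omega \det^\kappa = \kappa(\kappa+1) \det^{\kappa-1}$ is immediate by differentiation, and all derivatives of $\det^\kappa$ of positive order are divisible by $\kappa$.
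Hence Lemma \ref{l:main-term} shows that $(W \det^\kappa)(1)$ has valuation $c+v$.
Thus $\varepsilon(F)$ is a unit multiple of $p^{n-1}$.

Let $m \ge 0$.
By \eqref{eq:gt}, the function $g \mapsto (\det g)^\kappa g t^m$ is obtained by evaluating $x^{2\kappa-m} y^m$ at $(1,t)g$.
On such a function, $\partial_{i1}$ and $\partial_{i2}$ act as $t^{i-1} \partial/\partial x$ and $t^{i-1} \partial/\partial y$, respectively.
Hence, with $a = c-2$, we have
\[
 F t^m = p^{n-c-v-1} \sum_{N,j} e_{N,j}(t) \, (2\kappa-m)_{N-j} \, (m)_j \, t^{m-j}
\]
in $R[t]$.
By \eqref{eq:e}, the right-hand side does not change if we replace $2\kappa-m$ by $-m$.
On the other hand, for $i = N-j$, we have
\begin{align*}
 (-1)^i (-m)_i (m)_j & = m \cdot (m+i-1)_{N-1} \\
 & = N! \binom{m+i-1}{N} + j \, (N-1)! \binom{m+i-1}{N-1}.
\end{align*}
By Lemma \ref{l:error}, every term is therefore divisible by $p^{\sigma_c}$.
Since $n \le \sigma_c$, we get $Ft^m = 0$, and $F \in \fa_\kappa$ by Lemma \ref{l:ann}(i).
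This proves the necessity.

\section{Congruences for harmonic polynomials}
\label{s:sufficient}

In this section, we prove the remaining implication of Theorem \ref{t:local}.
Let $\cO$ be the ring of integers of the unramified quadratic extension of $\Q_p$, with conjugation $x \mapsto \bar{x}$, and put $q = p^2$.

\subsection{Approximation by harmonic polynomials}

We say that $h \in \cO[1/p][x]$ has \emph{height at most $\lambda$} if $p^\lambda h(z/p) \in \cO[z]$.
For example, an element of $p^{-e} \cO[x]$ of degree at most $d$ has height at most $e+d$.

\begin{prop}
\label{p:approx}
Let $a \ge 0$ and $\psi \in \cO xy + p \cO \langle x,y \rangle$.
Then there exist polynomials $h_1, h_2$ of height at most $\lambda_a = \sigma_{a+1}+1-a$ which map $\cO$ into $\cO$ and satisfy
\[
 \psi(x,\bar{x}) \equiv h_1(x) + h_2(\bar{x}) \mod p^a
\]
for all $x \in \cO$.
\end{prop}

We will solve this problem on each residue disc and glue the solutions.
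Let $\omega$ run over the $q$ roots of $x^q = x$ in $\cO$.
The function $z = x-x^q$ maps $\omega + p\cO$ bijectively to $p\cO$, with inverse given by a series $\phi_\omega \in \omega + z\cO[[z]]$.
Since $x-x^q$ is additive modulo $p$, we have
\begin{equation}
\label{eq:phi}
 \phi_\omega \equiv \omega + \phi_0 \mod p \cO[[z]].
\end{equation}
Put $\alpha(d) = \sum_{i \ge 0} \lfloor d/q^i \rfloor$, which is strictly increasing in $d$.

\begin{lem}
\label{l:glue}
Suppose that $\alpha(d+1) \ge m$, and let $H_\omega \in p^{a-m} \cO[[z]]$ for each $\omega$.
Then there exists $h \in p^{a-m} \cO[x]$ of degree less than $q(d+1)$ such that
\[
 h(x) \equiv H_\omega(x-x^q) \mod p^a
\]
for all $\omega$ and $x \in \omega + p\cO$.
If $H_\omega$ is independent of $\omega$, then we can take $h$ of degree at most $qd$.
\end{lem}

\begin{proof}
Following \cite{amice}, take a sequence $\xi_0, \xi_1, \dots$ in $\cO$ such that for each $i$, any $q^i$ consecutive terms represent $\cO/p^i\cO$.
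Then $b(z) = \prod_{l=0}^d (z - p\xi_l)$ maps $p\cO$ into $p^{\alpha(d+1)} \cO$.
The Vandermonde determinant of the $\phi_\omega$ is a unit, so we can write $H_\omega = \sum_{i<q} \phi_\omega^i G_i$ with $G_i \in p^{a-m} \cO[[z]]$.
Let $G_i'$ be the remainder of $G_i$ under Weierstrass division by $b$.
It has degree at most $d$ and agrees with $G_i$ modulo $p^a$ on $p\cO$.
Hence $h(x) = \sum_{i<q} x^i G_i'(x-x^q)$ is as required.
If $H_\omega$ is independent of $\omega$, then $G_i = 0$ for $i>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:approx}]
We argue by induction on $a$, the case $a=0$ being trivial.
For $a=1$, we have $\lambda_1 = p+1$, and it suffices to note that $x \bar{x} \equiv x^{p+1} \bmod p$.
For $a=2$, we have $\lambda_2 = p^2+p$.
Expanding $(\bar{x}-x^p)(x-\bar{x}^p) \equiv 0 \bmod p^2$ and using $\bar{x}^p \equiv x^{p^2} \bmod p^2$, we get
\[
 x \bar{x} \equiv x^{p+1} - x^{p^2+p} + \bar{x}^{p+1} \mod p^2.
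\]
Since any function on $\F_q$ is a polynomial of degree less than $q$, this settles the case $a=2$.

Now let $a \ge 3$.
If $\psi' \in zz' \cO[[z,z']]$, then the induction hypothesis applies to $p^{-2} \psi'(px,py)$.
Hence for $0 \le b < a$, there exist $H, H' \in p^{b+1-\sigma_{b+1}} \cO[z]$ mapping $p\cO$ into $\cO$ such that
\begin{equation}
\label{eq:ind}
 \psi'(z,\bar{z}) \equiv H(z) + H'(\bar{z}) \mod p^{b+2}
\end{equation}
for all $z \in p\cO$.
On the other hand, \eqref{eq:phi} implies that
\[
 \psi(\phi_\omega(z), \phi_{\bar{\omega}}(z')) = B_\omega(z) + B'_\omega(z') + \psi^0(z,z') + p \psi^1_\omega(z,z'),
\]
where $B_\omega, B'_\omega$ have coefficients in $\cO$, the series $\psi^0, \psi^1_\omega$ lie in $zz'\cO[[z,z']]$, and $\psi^0 \in \cO \phi_0(z) \phi_0(z')$ is \emph{independent of $\omega$}.
We apply \eqref{eq:ind} to $\psi^0$ with $b = a-2$ and to $\psi^1_\omega$ with $b = a-3$.
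Put
\[
 m_0 = \sigma_{a-1}+1, \qquad m_1 = p^{a-2},
\]
and note that $m_1 \ge \max \{ a, \sigma_{a-2}+1 \}$.
For $x \in \omega + p\cO$ and $z = x-x^q$, we obtain
\[
 \psi(x,\bar{x}) \equiv H_1(z) + H_{1,\omega}(z) + H_2(\bar{z}) + H_{2,\bar{\omega}}(\bar{z}) \mod p^a,
\]
where $H_i \in p^{a-m_0} \cO[z]$ and $H_{i,\omega} \in p^{a-m_1} \cO[[z]]$ map $p\cO$ into $\cO$.

Since $\alpha(p^{a-2}+p^{a-3}) = \sigma_{a-1}$, Lemma \ref{l:glue} applies to $H_i$ with $m = m_0$ and $d = p^{a-2}+p^{a-3}$.
It gives a polynomial of height at most
\[
 m_0 - a + qd = \sigma_{a-1} + 1 - a + p^a + p^{a-1} = \lambda_a.
\]
It also applies to the family $H_{i,\omega}$ with $m = d+1 = m_1$, and gives a polynomial of height at most
\[
 m_1 - a + q m_1 = p^{a-2} + p^a - a \le \lambda_a.
\]
Both polynomials map $\cO$ into $\cO$, and we take $h_i$ to be their sum.
\end{proof}

\subsection{Proof of the sufficiency}

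Let $n \ge 2$ and $c = c(n)$, so that
\begin{equation}
\label{eq:n}
 n \ge \sigma_{c-1}+1 \ge 2c-2.
\end{equation}
Suppose that $p^{n-c}$ divides $\kappa(\kappa+1)$.
By Lemma \ref{l:ann}(ii), we may assume that it divides $\kappa$.

Fix $t_0 \in \cO$ such that $\delta = t_0 - \bar{t}_0$ is a unit.
For $g \in 1+p\M_2(\Z_p)$, put
\[
 J = J(g,t_0) \in 1+p\cO, \qquad z = t_0 g - t_0 \in p\cO.
\]
For $V \in \cO[[z]]$, the functions $J^\kappa V(z)$ and $\bar{J}^\kappa V(\bar{z})$ modulo $p^n$ have the form $g \mapsto (g\phi)(t_0)$ and $g \mapsto (g\phi)(\bar{t}_0)$ with $\phi \in \cO[t]$.
Hence their linear extensions to $R[K]$ vanish on $\fa_\kappa$.
To prove that $\varepsilon(\fa_\kappa) = 0$, it is therefore enough to find $V_1, V_2 \in \cO[[z]]$ such that
\begin{equation}
\label{eq:one}
 J^\kappa V_1(z) + \bar{J}^\kappa V_2(\bar{z}) \equiv 1 \mod p^n
\end{equation}
for all $g$.

Put $L = J \cdot (1+z/\delta)^2 \in 1+p\cO$.
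The usual formula for $t_0 g - \bar{t}_0 g$ gives $J \bar{J} = \delta^2/(\delta+z-\bar{z})^2$, so that
\[
 \frac{1}{2} \log (L \bar{L}) = \log \left( 1 - \frac{z \bar{z}}{\delta(\delta+z-\bar{z})} \right) = p^2 \psi(z/p, \bar{z}/p)
\]
for some $\psi \in \cO xy + p\cO \langle x,y \rangle$.
Since $2(n-c+1) \ge n$ by \eqref{eq:n}, we have $L^\kappa \equiv 1 + \kappa \log L \bmod p^n$, and hence
\begin{equation}
\label{eq:L}
 \frac{1}{2} (L^\kappa + \bar{L}^\kappa) \equiv 1 + \kappa p^2 \psi(z/p,\bar{z}/p) \mod p^n.
\end{equation}
Take $h_1, h_2$ as in Proposition \ref{p:approx} with $a = c-2$, and put
\[
 V_1(z) = \frac{1}{2} (1+z/\delta)^{2\kappa} - \kappa p^2 h_1(z/p), \qquad
 V_2(z) = \frac{1}{2} (1-z/\delta)^{2\kappa} - \kappa p^2 h_2(z/p).
\]
These series have coefficients in $\cO$, since \eqref{eq:n} gives
\[
 v_p(\kappa p^2) \ge n-c+2 \ge \sigma_{c-1}+3-c = \lambda_{c-2}.
\]
Moreover, $h_1$ and $h_2$ take values in $\cO$, and $(J^\kappa-1) \kappa p^2 \equiv 0 \bmod p^n$.
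By \eqref{eq:L}, the left-hand side of \eqref{eq:one} is thus congruent to
\[
 1 + \kappa p^2 \bigl( \psi(z/p,\bar{z}/p) - h_1(z/p) - h_2(\bar{z}/p) \bigr) \in 1 + \kappa p^c \cO.
\]
This proves \eqref{eq:one}.
Theorem \ref{t:local}, and with it Theorem \ref{t:main}, is now established.

\section{Representations of group schemes}
\label{s:scheme}

In this section, $p$ is an arbitrary prime, and all representations are those of group schemes over $R$.

\subsection{The upper bound}

Let $G$ be a split reductive group over $\Z_p$ which is not a torus, $B$ a Borel subgroup, and $2\rho$ the sum of the positive roots.
For a dominant weight $\lambda$, let $\nabla(\lambda)$ be the induced module of highest weight $\lambda$ over $R$, that is, the module of sections of the corresponding line bundle on $(G/B)_R$.
It is free over $R$ and its formation commutes with base change (see \cite[II.8]{jantzen}).
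For $G = \GL_2$, these modules are the $S_{k,m}$.
Put $\mu = 2(p-1)\rho$.

\begin{thm}
\label{t:upper}
For any dominant weight $\lambda$ and any sufficiently large integer $M$, the module $\nabla(\lambda)$ is a subquotient of
\[
 U = \bigoplus_{\varnothing \ne I \subset \{1,\dots,n\}} \nabla \Bigl( \lambda + \sum_{j \in I} p^{jM} \mu \Bigr).
\]
\end{thm}

The proof uses matrix coefficients as in \cite[Lemma 2.3]{ip2}, but needs no supercongruence.
Instead, we separate Frobenius twists from each other, in the spirit of Steinberg's tensor product theorem.

\begin{proof}
By restriction to the big cell, we regard each induced module as an $R$-linear direct summand of a polynomial ring $R[t] = R[t_1,\dots,t_N]$, compatibly with multiplication of sections.
Choose $D \ge 1$ such that all elements of $\nabla(\lambda)$ and $\nabla(\mu)$ have degree at most $D$ in each variable, and assume that $p^{M-n+1} \ge 2D$.

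The variety $(G/B)_{\F_p}$ is Frobenius split \cite{mr}.
Equivalently, the canonical $G$-equivariant map
\[
 w: \nabla(\mu) \otimes \F_p \cong \operatorname{Hom}(\mathrm{Fr}_* \cO_{G/B}, \cO_{G/B}) \to \F_p
\]
given by evaluation at $1$ is non-zero (see \cite[\S 1.3, \S 2.2]{bk}).
Choose $\Phi \in \nabla(\mu)$ with $w(\Phi)=1$, and integers $w_e$ such that $w(\sum_e b_e t^e) = \sum_e w_e b_e$.
Let $\cA$ be the coordinate ring of $G_R$ and $g \in G(\cA)$ the universal element.
Put $\Psi = g\Phi \in \cA[t]$.

Let $P_0 \subset R[t]$ be the module of polynomials of degree at most $D$ in each variable.
For $1 \le j \le n$, let $P_j$ be the module spanned by the monomials whose exponents are divisible by $p^{jM-n+1}$ and are at most $Dp^{jM}$.
Since $\Psi^{p^{jM-n+1}}$ is a polynomial in the $t_i^{p^{jM-n+1}}$ modulo $p$, raising it to the power $p^{n-1}$ shows that $\Psi^{p^{jM}} \in P_j \otimes \cA$.
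Define a linear form $\ell_j$ on $P_j$ by $\ell_j(\sum_e b_e t^e) = \sum_e w_e b_{p^{jM} e}$, and put $h_j = \ell_j(\Psi^{p^{jM}}) \in \cA$.
Then
\[
 h_j \equiv w(\Psi)^{p^{jM}} = 1 \mod p,
\]
so that $\prod_{j=1}^n (1-h_j) = 0$.

Since $p^{jM-n+1} > D \sum_{0 \le i<j} p^{iM}$, the multiplication map $P_0 \otimes \dots \otimes P_n \to R[t]$ sends distinct tensors of monomials to distinct monomials.
Hence for each $I$, there exists a linear map $\pi_I: R[t] \to \nabla(\lambda)$ such that
\[
 \pi_I \Bigl( f \prod_{j \in I} f_j \Bigr) = f \prod_{j \in I} \ell_j(f_j)
\]
for $f \in \nabla(\lambda)$ and $f_j \in P_j$.
Define linear maps $\iota: \nabla(\lambda) \to U$ and $\pi: U \to \nabla(\lambda)$ by
\[
 \iota(f) = \Bigl( f \prod_{j \in I} \Phi^{p^{jM}} \Bigr)_I, \qquad
 \pi((u_I)_I) = \sum_I (-1)^{|I|+1} \pi_I(u_I).
\]
Then we have
\[
 \pi(g \iota(f)) = \Bigl( 1 - \prod_{j=1}^n (1-h_j) \Bigr) gf = gf.
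\]
The subrepresentation $U'$ generated by the image of $\iota$ is spanned by the coefficients of the elements $g\iota(f)$ with respect to an $R$-basis of $\cA$.
For a second universal element $g'$, the above identity gives $\pi(g' g \iota(f)) = g' \pi(g \iota(f))$.
Comparing coefficients, we see that $\pi: U' \to \nabla(\lambda)$ is equivariant.
It is surjective since $\pi \iota$ is the identity.
\end{proof}

\subsection{The lower bound}

For $\GL_2$, the number of summands in Theorem \ref{t:upper} is optimal.

\begin{thm}
\label{t:lower}
Suppose that $S_l$ is a subquotient of a direct sum of twists of $S_{d_1}, \dots, S_{d_e}$, where $d_i \ne l$ for all $i$.
Then $e \ge 2^n-1$.
If moreover $l=0$ and $d_i \le 2p^n-2$ for all $i$, then each $2k_r$ with $1 \le r \le 2^n-1$ occurs among the $d_i$.
\end{thm}

We need the following lemma, which is the standard minimum distance argument for Reed--Muller codes.

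\begin{lem}
\label{l:rm}
Let $\nu$ be a non-zero finitely supported $\F_p$-valued function on the set of sequences $\tau = (\tau_a)$ with entries in $\{0,1\}$.
If $\sum_\tau \nu(\tau) \prod_{a \in I} \tau_a = 0$ whenever $|I| < n$, then the support of $\nu$ has at least $2^n$ elements.
\end{lem}

\begin{proof}
This is clear for $n=0$.
If $n \ge 1$, then the support has at least two elements, which differ in some coordinate $\tau_a$.
The functions $\tau_a \nu$ and $(1-\tau_a)\nu$ are non-zero, have disjoint supports, and satisfy the hypothesis for $n-1$.
Hence the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
First we choose a suitable weight.
Put $s = v_p(l+1)$.
We can write
\[
 l+1 = \sum_{a \ge s} \eta_a c_a p^a
\]
in $\Z_p$, with $\eta_a = \pm 1$, $1 \le c_a \le p-1$, and $\eta_a c_a = -(p-1)$ for all large $a$.
Indeed, an integer $x>1$ prime to $p$ has the form $\pm c + px'$ with $1 \le c \le p-1$, where $x'<x$ is one of $\lfloor x/p \rfloor, \lceil x/p \rceil$ chosen to be prime to $p$.
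Once we reach $x=1$, we use $1 = -(p-1)+p$ repeatedly.
Put
\[
 N = \sum_{a \ge s} c_a p^a, \qquad l' = -1-N, \qquad m_0 = \sum_{\eta_a=1} c_a p^a.
\]
Then $l'$ and $m_0$ are non-negative integers with $l = l'+2m_0$.
If $l=0$, then $N=-1$ and $m_0=0$.

Now restrict to $\SL_2$ and pass to the spaces of weight $l'$, which is an exact functor.
We may discard the summands for which this space is zero, and write $d_i = l'+2m_i$ with $m_i \ge 0$ and $m_i \ne m_0$.
In $S_{l'+2m}$, the weight space is spanned by $x^{l'+m} y^m$.
The element of the distribution algebra given by
\[
 (-1)^{p^a} \frac{(y \, \partial/\partial x)^{p^a}}{p^a!} \frac{(x \, \partial/\partial y)^{p^a}}{p^a!}
\]
acts on it by the scalar
\[
 \chi_a(m) = \binom{m}{p^a} \binom{N-m}{p^a}.
\]
Lift a generator of the weight space of the subquotient to the direct sum, and extend the quotient map to a linear form, using that $R$ is self-injective.
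This gives integers $b_i$ such that
\begin{equation}
\label{eq:comb}
 P(\chi_0(m_0), \chi_1(m_0), \dots) \equiv \sum_{i \ge 1} b_i P(\chi_0(m_i), \chi_1(m_i), \dots) \mod p^n
\end{equation}
for all $P \in \Z[X_0,X_1,\dots]$.

By separating the factors divisible by $p$ and using induction on $a$, we see that
\[
 \binom{x}{p^a} \in \lfloor x/p^a \rfloor (1+p\Z_p)
\]
for all $x \in \Z$.
Let $C$ be the set of $m \ge 0$ such that $p \mid \chi_a(m)$ for all $a$.
Thus $m \in C$ if and only if $m$ and $N-m$ have no non-zero digit in the same position.
This means that $m = \sum_{a \ge s} \epsilon_a c_a p^a$ with $\epsilon_a \in \{0,1\}$ almost all zero; in particular, $m_0 \in C$.
For such $m$ and $a \ge s$, we have
\[
 \chi_a(m) \equiv p \, c_a c_{a+1} \tau_a(m) \mod p^2, \qquad \text{where } \tau_a(m) = |\epsilon_a - \epsilon_{a+1}|.
\]
Note that the sequence $\tau(m) = (\tau_a(m))_{a \ge s}$ determines $m$.

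For each $m_i \notin C$, choose $a_i$ such that $p \nmid \chi_{a_i}(m_i)$.
Let $I$ be a set of fewer than $n$ integers $a \ge s$, and apply \eqref{eq:comb} to
\[
 P = \prod_{m_i \notin C} (1-X_{a_i}^{p-1})^n \prod_{a \in I} X_a.
\]
Dividing by $p^{|I|}$, we obtain
\[
 \prod_{a \in I} \tau_a(m_0) \equiv \sum_{i \ge 1, \, m_i \in C} b_i \prod_{a \in I} \tau_a(m_i) \mod p.
\]
Since $\tau(m_i) \ne \tau(m_0)$, Lemma \ref{l:rm} shows that the $m_i$ with $i \ge 1$ include at least $2^n-1$ distinct elements of $C \smallsetminus \{ m_0 \}$.
This proves the first assertion.
If $l=0$, then $C = \{ k_0, k_1, \dots \}$, and $k_1, \dots, k_{2^n-1}$ are its only non-zero elements less than $p^n$.
This proves the second.
\end{proof}

\begin{rem}
The proof uses only the scalars $\chi_a(m)$.
Hence Theorem \ref{t:lower} remains true if each symmetric power is replaced by the reduction of any lattice stable under the group scheme, such as those in \cite{ip1}, \cite{ip2}.
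\end{rem}

\end{document}
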